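\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}_{\lambda}}
\newcommand{\G}{\mathcal{G}_{\lambda}}
\newcommand{\Bes}{B^{(p-2)/p}_{p',1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{A short proof of second-order regularity for widely
degenerate or singular elliptic equations}}
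\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $u$ be a local weak solution of
\[
-\dv\left((|Du|-\lambda)_{+}^{p-1}\frac{Du}{|Du|}\right)=f,\qquad\lambda\ge0 .
\]
Ambrosio, Grimaldi and Passarelli di Napoli proved that a certain nonlinear
function $\V(Du)$ of the gradient lies in $W^{1,2}_{loc}$ when $p>2$ and
$f\in B^{(p-2)/p}_{p',1,loc}$. We give a short, self-contained proof, with a
constant depending only on $p$ and the dimension $n$. All the algebra reduces
to one formula for the Jacobian of a radial field, and nothing about Besov
spaces is needed beyond their definition. The same argument gives their result
for $1<p\le2$ and Lebesgue data, except when $n=2$ and $p<2$, where we show
that the statement fails.
\end{abstract}

\section{Introduction}

This paper concerns the second-order regularity of local weak solutions of
\begin{equation}\label{eq:main}
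-\dv\left((|Du|-\lambda)_{+}^{p-1}\frac{Du}{|Du|}\right)=f
\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, $1<p<\infty$ and $\lambda\ge0$.
The operator does not see gradients of length at most $\lambda$. One therefore
looks for weak derivatives not of $Du$ itself, but of functions of $Du$ that
vanish on $\{|Du|\le\lambda\}$.

For $\lambda=0$ the natural function is $|Du|^{(p-2)/2}Du$, whose study goes
back to Uhlenbeck \cite{Uhl}. When $p>2$, Brasco and Santambrogio \cite{BS}
showed that it lies in $W^{1,2}_{loc}$ if $f$ has more than $(p-2)/p$
derivatives in $L^{p'}$, where $p'=p/(p-1)$, and that this threshold cannot be
lowered. Irving and Koch \cite{IK} reached the endpoint $f\in\Bes$. For $p<2$
an integrability condition on $f$ suffices, as shown by Clop, Gentile and
Passarelli di Napoli \cite{CGP}. For $\lambda>0$, differentiability results
for $(|Du|-\lambda)_+^{p/2}Du/|Du|$ are found in \cite{BCS,Am}.

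Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP} extended the results of
\cite{IK,CGP} to $\lambda>0$ by means of the functions
\[
\G(t):=\int_0^t\frac{\tau^{\frac p2+\frac1{p-1}}}
{(\tau+\lambda)^{1+\frac1{p-1}}}\,d\tau,
\qquad
\V(\xi):=\G\big((|\xi|-\lambda)_+\big)\frac{\xi}{|\xi|},\qquad \V(0):=0 .
\]
Our aim is to give a simpler proof of their main theorem, which we state as
follows.

\begin{thm}\label{thm:1}
Let $n\ge2$, $p>2$, $\lambda\ge0$ and $f\in B^{(p-2)/p}_{p',1,loc}(\Omega)$.
If $u\in W^{1,p}_{loc}(\Omega)$ is a local weak solution of \eqref{eq:main},
then $\V(Du)\in W^{1,2}_{loc}(\Omega,\R^n)$. For every ball
$B_r\Subset\Omega$,
\begin{equation}\label{eq:est}
\int_{B_{r/4}}|D\V(Du)|^2\,dx\le\frac{C}{r^2}\int_{B_r}(\lambda+|Du|)^p\,dx
+C\,\|f\|_{\Bes(B_r)}^{p'},
\end{equation}
where $C$ depends only on $n$ and $p$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{AGP} the right-hand side involves norms on a concentric
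ball $B_R\supset B_r$ and some additional nonnegative terms, and $C$ may depend
on $R$. That estimate follows from \eqref{eq:est} by enlarging the ball.
\end{rem}

The proof uses three radial fields. With $\theta=(1-\lambda/|\xi|)_+$ and
$a=\frac{p+1}{p-1}$, they are
\[
A(\xi)=\theta^{p-1}|\xi|^{p-2}\xi,\qquad P(\xi)=\theta^{a}\xi,\qquad
W(\xi)=|P(\xi)|^{\frac{p-2}2}P(\xi).
\]
The equation reads $-\dv A(Du)=f$, and we multiply it by the divergence of a
cut-off of $P(Du)$. The left-hand side produces the trace of
$DA\,D^2u\,DP\,D^2u$. This is at least $|D^2u|^2$ times the product of the
least eigenvalues of $DA$ and $DP$, and by the choice of $a$ that product
controls $|DW|^2$. The right-hand side is bounded by the norm of $f$ times the
power $1/p$ of the Dirichlet integral of a cut-off of $W(Du)$, so it can be
absorbed. Finally, $\V$ is a Lipschitz function of $W$.

The general plan (regularize, estimate, pass to the limit) and the weight
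$\theta^a$ are those of \cite{AGP}. The idea of pairing $f$ with a
fractionally differentiable function of the gradient is due to \cite{BS}. The
trace inequality is the classical one behind the ``acute angle'' estimates for
pairs of elliptic operators \cite{Sob,LU}, and identities converting a squared
divergence into a trace underlie \cite{CM,GM}. The simplification has three
sources.
\begin{itemize}
\item We regularize $\theta$ and $|\xi|$ instead of adding a second operator.
The three fields keep their form, and a single Jacobian formula gives both the
second-order estimate and the comparison inequality. No distinction is needed
between $\lambda=0$ and $\lambda>0$, between $p>2$ and $p\le2$, or between
small and large gradients.
\item We mollify the flux $A(Du)$ together with the datum. Then $f$ disappears
from the energy and comparison estimates, and the limit is taken by lower
semicontinuity.
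\item We estimate the term containing $f$ directly from the definition of the
Besov norm. No extension, differentiation or duality theorem for Besov spaces
is used.
\end{itemize}
The only regularity result we quote is the classical smoothness of solutions
of smooth nondegenerate equations (Theorem \ref{thm:classical}).

\begin{rem}
The closest later work known to us is by Kim \cite[Theorem 2.1]{Kim}, who
determines exactly which Besov spaces of order $(p-2)/p$ are admissible in
Theorem \ref{thm:1}. In particular, the last index can be raised from $1$ to
$p'$. That proof takes its energy and comparison estimates from \cite{AGP},
handles $\lambda=0$ by a separate theorem, and combines Besov duality with a
finer estimate for powers of Sobolev functions. It also shortens the sign
computation of \cite{AGP} by writing the relevant term as a quadratic form. We
do not recover the refinements of \cite{Kim}.
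\end{rem}

Changing only the estimate of the term containing $f$, we obtain the
subquadratic result \cite[Theorem 1.4]{AGP}.

\begin{thm}\label{thm:2}
Let $1<p\le2$ and $\lambda\ge0$, and suppose that $n\ge3$ or $n=p=2$. Let
$f\in L^q_{loc}(\Omega)$ with $q=\frac{np}{n(p-1)+2-p}$. If
$u\in W^{1,p}_{loc}(\Omega)$ is a local weak solution of \eqref{eq:main}, then
$\V(Du)\in W^{1,2}_{loc}(\Omega,\R^n)$, and \eqref{eq:est} holds with
$\|f\|_{L^q(B_r)}$ in place of the Besov norm.
\end{thm}

The statement in \cite{AGP} also includes the case $n=2$, $1<p<2$, in which
$q=2$. It is false in that case (Example \ref{ex}), but becomes true for any
$q>2$ (Remark \ref{rem:plane}). As in \cite{AGP}, higher integrability follows
at once.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:1} or Theorem \ref{thm:2}, $Du$ belongs to
$L^{np/(n-2)}_{loc}(\Omega,\R^n)$ if $n\ge3$, and to $L^m_{loc}(\Omega,\R^n)$
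for every $m<\infty$ if $n=2$.
\end{cor}

Section \ref{sec:prelim} contains the algebra, Section \ref{sec:besov} the
estimate of the datum, and Section \ref{sec:reg} the approximation. Theorems
\ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:proof1} and
\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and essential definitions}

Unless we say otherwise, $1<p<\infty$, and $c,C$ are positive constants
depending only on $n$ and $p$. Vectors and matrices carry the Euclidean norm,
balls are concentric, and $\|\cdot\|_m$ is the norm of $L^m(\R^n)$. We set
\[
\theta_0(s):=\Big(1-\frac\lambda s\Big)_+\quad(s>0),\qquad
a:=\frac{p+1}{p-1},
\]
\[
A(\xi):=\theta_0(|\xi|)^{p-1}|\xi|^{p-2}\xi,\qquad
W(\xi):=\theta_0(|\xi|)^{\frac{ap}2}|\xi|^{\frac p2-1}\xi,\qquad A(0)=W(0):=0 .
\]
The exponent $a$ satisfies
\begin{equation}\label{eq:a}
ap-2=(p-1)+a,\qquad \frac{ap}{2}=\frac p2+p'\ge2 ,
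\end{equation}
the inequality being equivalent to $p^2-3p+4\ge0$.

\begin{defn}
A function $u\in W^{1,p}_{loc}(\Omega)$ is a \emph{local weak solution} of
\eqref{eq:main} if $-\dv A(Du)=f$ in the sense of distributions in $\Omega$.
\end{defn}

\subsection{Algebraic inequalities}

The first lemma allows us to work with $W$ instead of $\V$.

\begin{lem}\label{lem:VW}
We have $\V=L\circ W$ for a $\frac2p$-Lipschitz map $L:\R^n\to\R^n$. Moreover,
$|\V(\xi)|\ge c\,|\xi|^{p/2}$ for $|\xi|\ge2\lambda$.
\end{lem}

\begin{proof}
Let $K(t):=(t/(t+\lambda))^{p'}$ and $w(t):=t^{p/2}K(t)$. Then
$\G'(t)=t^{p/2-1}K(t)$ and, by \eqref{eq:a},
$W(\xi)=w((|\xi|-\lambda)_+)\,\xi/|\xi|$. Since $K$ is nondecreasing,
$w'\ge\frac p2\G'>0$ on $(0,\infty)$. Hence $\ell:=\G\circ w^{-1}$ satisfies
$\ell(0)=0$ and $0\le\ell'\le\frac2p$. Take $L(y):=\ell(|y|)\,y/|y|$, whose
Jacobian is symmetric with eigenvalues $\ell'(|y|)$ and $\ell(|y|)/|y|$. For
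the last assertion, note that $t:=|\xi|-\lambda\ge\max\{\lambda,|\xi|/2\}$, so
that $K\ge3^{-p'}$ on $[t/2,t]$.
\end{proof}

We now regularize. As a function of $\log s$, $\theta_0$ is nondecreasing and
$1$-Lipschitz, with values in $[0,1]$. We mollify it in that variable: for
$0<\eps<1$ and a fixed nonnegative $\chi\in C_0^\infty((0,1))$ of integral
one, put
\[
\theta_\eps(s):=\eps+(1-\eps)\int_0^1\theta_0(e^{\eps\tau}s)\,\chi(\tau)\,d\tau .
\]
Then $\theta_\eps\in C^\infty((0,\infty))$, $\theta_\eps\to\theta_0$ uniformly
as $\eps\to0$, and
\begin{equation}\label{eq:theta}
\max\{\eps,\theta_0\}\le\theta_\eps\le1,\qquad 0\le s\,\theta_\eps'(s)\le1 .
\end{equation}
For $\xi\in\R^n$ we write $\hat\xi:=(\xi,\eps)\in\R^{n+1}$, $s:=|\hat\xi|$ and
$\theta:=\theta_\eps(s)$, and we define the smooth functions
\[
A_\eps:=\theta^{p-1}s^{p-2}\xi,\qquad
P_\eps:=\theta^{a}\xi,\qquad
W_\eps:=\theta^{\frac{ap}2}s^{\frac p2-1}\hat\xi,\qquad
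\omega:=\theta^{\frac{ap}2-1}s^{\frac p2-1}
\]
of $\xi$. The extra component of $W_\eps$ ensures that
\begin{equation}\label{eq:PW}
|W_\eps|^{\frac2p-1}W_\eps=\theta^a\hat\xi=(P_\eps,\eps\theta^a).
\end{equation}

\begin{lem}\label{lem:alg}
For all $\xi,\zeta\in\R^n$ and every symmetric $n\times n$ matrix $M$,
\begin{gather}
c\,\theta^{p-1}s^{p-2}\,I\le DA_\eps\le C\,\theta^{p-2}s^{p-2}\,I,
\label{eq:ell}\\
|DW_\eps|\le C\omega,\qquad |DA_\eps|\,|P_\eps|\le C\omega\,s^{p/2},
\label{eq:upper}\\
\tr(DA_\eps\,M\,DP_\eps\,M)\ge c\,\omega^2|M|^2,\label{eq:trace}\\
|W_\eps(\zeta)-W_\eps(\xi)|^2\le
C\,\langle A_\eps(\zeta)-A_\eps(\xi),\zeta-\xi\rangle .\label{eq:mono}
\end{gather}
\end{lem}

\begin{proof}
Each of the three fields has the form $\kappa\xi$ or $\kappa\hat\xi$, where
$\kappa(s)=\theta_\eps(s)^\alpha s^\beta$ with $\alpha>0$ and $\beta>-1$. By
\eqref{eq:theta}, $\beta\le s\kappa'/\kappa\le\beta+\alpha/\theta$. Therefore
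\[
D(\kappa\xi)=\kappa\Big(I+\frac{s\kappa'}{\kappa}\,
\frac{\xi\otimes\xi}{s^2}\Big)\ge\min\{1,1+\beta\}\,\kappa\,I,
\qquad
|D(\kappa\xi)|\le|D(\kappa\hat\xi)|\le C\,\frac\kappa\theta .
\]
This gives \eqref{eq:ell}, the bound $DP_\eps\ge\theta^aI$, and the first part
of \eqref{eq:upper}. By \eqref{eq:a},
\begin{equation}\label{eq:omega}
\omega^2=\theta^{p-1}s^{p-2}\cdot\theta^a ,
\end{equation}
and so
$|DA_\eps||P_\eps|\le C\omega^2s/\theta
=C\,\theta^{\frac{ap}2-2}\omega\,s^{p/2}\le C\omega\,s^{p/2}$.

If $S\ge\mu I$ and $T\ge\nu I$ are symmetric and $\mu,\nu\ge0$, then $MTM$ and
$M^2$ are positive semidefinite, whence
\[
\tr(SMTM)\ge\mu\tr(MTM)=\mu\tr(TM^2)\ge\mu\nu\,|M|^2 .
\]
Together with \eqref{eq:omega}, this proves \eqref{eq:trace}. Finally,
$\omega^2I\le C\,DA_\eps$ because $\theta\le1$. With $\xi_t:=\xi+t(\zeta-\xi)$
we get
\[
|W_\eps(\zeta)-W_\eps(\xi)|^2\le C\int_0^1\omega(\xi_t)^2|\zeta-\xi|^2\,dt
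\le C\int_0^1\langle DA_\eps(\xi_t)(\zeta-\xi),\zeta-\xi\rangle\,dt,
\]
which is \eqref{eq:mono}.
\end{proof}

\section{Besov spaces}\label{sec:besov}

In this section $p>2$. We use the same definitions as \cite{AGP}; see also
\cite{Tri}. Fix a smooth dyadic partition of unity $(m_k)_{k\ge0}$ in frequency
space, with $m_k$ supported in $\{|\xi|\le2^{k+1}\}$. For a tempered
distribution $g$, put $g_k:=(m_k\hat g)^\vee$. Then $g\in\Bes(\R^n)$ means that
\[
\|g\|_{\Bes}:=\sum_{k\ge0}2^{k(1-\frac2p)}\|g_k\|_{p'}<\infty .
\]
In this case $g=\sum_kg_k$ in $L^{p'}$. Mollification commutes with
$g\mapsto g_k$, so it does not increase the norm. We write
$f\in B^{(p-2)/p}_{p',1,loc}(\Omega)$ if $\varphi f\in\Bes(\R^n)$ for all
$\varphi\in C_0^\infty(\Omega)$. The norm $\|f\|_{\Bes(B_r)}$ is the infimum of
$\|g\|_{\Bes}$ over all $g$ that agree with $f$ in $B_r$.

The next lemma is the instance of Besov duality that we need, and the usual
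Littlewood--Paley argument proves it in a few lines.

\begin{lem}\label{lem:source}
Let $Y\in C_0^1(\R^n,\R^{n+1})$ and $Z\in C^1_0(\R^n,\R^n)$, and suppose that
$Z$ consists of the first $n$ components of $|Y|^{\frac2p-1}Y$. Then, for
every $g\in\Bes(\R^n)$,
\begin{equation}\label{eq:source}
\left|\int_{\R^n}g\,\dv Z\,dx\right|\le C\,\|g\|_{\Bes}\,\|DY\|_2^{2/p}.
\end{equation}
\end{lem}

\begin{proof}
The map $y\mapsto|y|^{\frac2p-1}y$ is smooth away from the origin and
homogeneous of degree $\frac2p<1$, hence H\"older continuous on $\R^{n+1}$
with exponent $\frac2p$. Thus
\[
\|Z(\cdot-h)-Z\|_p\le C\,\|Y(\cdot-h)-Y\|_2^{2/p}\le C\,|h|^{2/p}\|DY\|_2^{2/p}.
\]
Choose an even Schwartz function $\psi$ with
$\int e^{-i\langle x,\xi\rangle}\psi(x)\,dx=1$ for $|\xi|\le2$, and let
$\psi_k:=2^{kn}\psi(2^k\,\cdot)$. Then $g_k=\psi_k*g_k$, so that
$\int g_k\dv Z=\int g_k\,(\psi_k*\dv Z)$. Since $\int D\psi_k=0$,
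\[
(\psi_k*\dv Z)(x)=\int_{\R^n}\langle D\psi_k(h),Z(x-h)-Z(x)\rangle\,dh .
\]
By the inequalities of H\"older and Minkowski,
\[
\left|\int_{\R^n} g_k\dv Z\,dx\right|
\le C\|g_k\|_{p'}\|DY\|_2^{2/p}\int_{\R^n}|h|^{\frac2p}|D\psi_k(h)|\,dh
=C\,2^{k(1-\frac2p)}\|g_k\|_{p'}\|DY\|_2^{2/p}.
\]
It remains to sum over $k$.
\end{proof}

\section{Estimates for a regularized problem}\label{sec:reg}

We rely on the following classical result. Existence follows from the direct
method, and smoothness from interior $C^{1,\alpha}$ regularity and Schauder
theory; see \cite[Chapter 4]{LU}, \cite{Tol} and \cite{Giu}.

\begin{thm}\label{thm:classical}
Let $F\in C^\infty(\R^n)$, and suppose that the eigenvalues of $D^2F(\xi)$ lie
between two positive multiples of $(1+|\xi|^2)^{(p-2)/2}$. Let $B$ be a ball,
$h\in C^\infty(\overline B)$ and $u\in W^{1,p}(B)$. Then $-\dv DF(Dv)=h$ has a
unique weak solution $v\in u+W_0^{1,p}(B)$, and $v\in C^\infty(B)$.
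\end{thm}

Let $u$ be a local weak solution of \eqref{eq:main}. Fix $B_r\Subset\Omega$,
put $B:=B_{r/2}$, and let $g\in L^1_{loc}(\R^n)$ agree with $f$ in $B_r$. For
$0<\eps<\min\{1,r/2\}$, let $\rho_\eps$ be a standard mollifier supported in
$\{|x|\le\eps\}$, and set
\[
\sigma_\eps:=\rho_\eps*A(Du),\qquad g_\eps:=\rho_\eps*g .
\]
Then $-\dv\sigma_\eps=g_\eps$ in $B$. The field $A_\eps$ is the gradient of
$\xi\mapsto\int_0^{s}(\tau\,\theta_\eps(\tau))^{p-1}d\tau$. By \eqref{eq:ell}
and $\eps\le\theta_\eps\le1$, Theorem \ref{thm:classical} applies and provides
$u_\eps\in u+W_0^{1,p}(B)$, smooth in $B$, with
\begin{equation}\label{eq:reg}
-\dv A_\eps(Du_\eps)=g_\eps=-\dv\sigma_\eps\qquad\text{in }B .
\end{equation}
We write $s_\eps:=(\eps^2+|Du_\eps|^2)^{1/2}$.

\begin{prop}[\textbf{Energy bound and convergence}]\label{prop:conv}
We have
\begin{equation}\label{eq:energy}
\int_Bs_\eps^p\,dx\le C\int_{B_r}(\eps+\lambda+|Du|)^p\,dx ,
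\end{equation}
and $W_\eps(Du_\eps)\to(W(Du),0)$ in $L^2(B,\R^{n+1})$ as $\eps\to0$.
\end{prop}

\begin{proof}
Testing \eqref{eq:reg} with $u_\eps-u$ gives
\begin{equation}\label{eq:test}
\int_B\langle A_\eps(Du_\eps)-\sigma_\eps,Du_\eps-Du\rangle\,dx=0 .
\end{equation}
If $s\ge2(\lambda+\eps)$, then $\theta\ge\frac12$ and $|\xi|\ge s/2$. Hence
$\langle A_\eps(\xi),\xi\rangle\ge c\,s^p-C(\lambda+\eps)^p$ for all $\xi$.
Since also $|A_\eps|\le s^{p-1}$, \eqref{eq:test} yields
\[
c\int_Bs_\eps^p\,dx\le\int_B\Big[C(\lambda+\eps)^p+s_\eps^{p-1}|Du|
+|\sigma_\eps|\,(s_\eps+|Du|)\Big]dx .
\]
As $\int_B|\sigma_\eps|^{p'}\le\int_{B_r}|A(Du)|^{p'}\le\int_{B_r}|Du|^p$,
Young's inequality gives \eqref{eq:energy}.

By \eqref{eq:mono} and \eqref{eq:test},
\[
\int_B|W_\eps(Du_\eps)-W_\eps(Du)|^2\,dx
\le C\int_B\langle\sigma_\eps-A_\eps(Du),Du_\eps-Du\rangle\,dx .
\]
Dominated convergence shows that $A_\eps(Du)\to A(Du)$ in $L^{p'}(B)$ and
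$W_\eps(Du)\to(W(Du),0)$ in $L^2(B)$. Moreover, $\sigma_\eps\to A(Du)$ in
$L^{p'}(B)$, and $Du_\eps$ is bounded in $L^p(B)$ by \eqref{eq:energy}. So the
right-hand side tends to zero, and the second assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Let $p>2$. In the construction above, take any $g\in\Bes(\R^n)$ that agrees
with $f$ in $B_r$, and abbreviate its Besov norm by $\|g\|$.

\begin{prop}[\textbf{Uniform second-order estimate}]\label{prop:apriori}
We have
\[
\int_{B_{r/4}}\big|D[W_\eps(Du_\eps)]\big|^2\,dx
\le\frac C{r^2}\int_Bs_\eps^p\,dx+C\,\|g\|^{p'} .
\]
\end{prop}

\begin{proof}
Take $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/4}$ and
$|D\eta|\le C/r$. Below, $A_\eps$, $P_\eps$, $W_\eps$, $\omega$ and the
Jacobians $DA_\eps$, $DP_\eps$ are evaluated at $Du_\eps$. Put
\[
M:=D^2u_\eps,\qquad Z:=\eta^2P_\eps,\qquad Y:=\eta^pW_\eps,
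\]
\[
E:=\int_B\eta^2\omega^2|M|^2\,dx,\qquad N:=\int_B|D\eta|^2s_\eps^p\,dx .
\]
Both integrals are finite, because $u_\eps$ is smooth in $B$. For every smooth
vector field $S$ on $B$, two integrations by parts give
\[
\int_B\dv S\,\dv Z\,dx=\int_B\sum_{i,j=1}^n\partial_jS_i\,\partial_iZ_j\,dx .
\]
We choose $S=A_\eps(Du_\eps)$ and use \eqref{eq:reg}, \eqref{eq:trace} and
\eqref{eq:upper}:
\begin{align*}
-\int_Bg_\eps\dv Z\,dx
&=\int_B\Big[\eta^2\tr(DA_\eps\,M\,DP_\eps\,M)
+2\eta\,\langle DA_\eps\,M\,P_\eps,D\eta\rangle\Big]dx\\
&\ge c\,E-C\,E^{1/2}N^{1/2}.
\end{align*}
By \eqref{eq:PW}, Lemma \ref{lem:source} applies to $Y$ and $Z$, extended by
zero. By \eqref{eq:upper} and $|W_\eps|\le s_\eps^{p/2}$, we have
$|DY|\le C\eta\,\omega|M|+C|D\eta|\,s_\eps^{p/2}$, so that
$\|DY\|_2^2\le C(E+N)$. Since $\|g_\eps\|\le\|g\|$, we arrive at
\[
E\le C\,E^{1/2}N^{1/2}+C\,\|g\|\,(E+N)^{1/p}.
\]
Young's inequality gives $E\le CN+C\|g\|^{p'}$. The claim follows, because
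$Y=W_\eps(Du_\eps)$ on $B_{r/4}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
By Propositions \ref{prop:conv} and \ref{prop:apriori}, the maps
$W_\eps(Du_\eps)$ are bounded in $W^{1,2}(B_{r/4})$ and converge to
$(W(Du),0)$ in $L^2$. Hence $W(Du)\in W^{1,2}(B_{r/4},\R^n)$ and, by weak
lower semicontinuity,
\[
\int_{B_{r/4}}\big|D[W(Du)]\big|^2\,dx
\le\frac C{r^2}\int_{B_r}(\lambda+|Du|)^p\,dx+C\,\|g\|^{p'} .
\]
By Lemma \ref{lem:VW}, the same holds for $\V(Du)=L(W(Du))$. Taking the
infimum over $g$ gives \eqref{eq:est}. Since $B_r\Subset\Omega$ was arbitrary,
$\V(Du)\in W^{1,2}_{loc}(\Omega,\R^n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Let $g$ equal $f$ in $B_r$ and zero elsewhere, so that
$\|g_\eps\|_q\le\|g\|_q=\|f\|_{L^q(B_r)}$. Section \ref{sec:proof1} used the
assumption $p>2$ only through Lemma \ref{lem:source}. It therefore suffices to
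prove \eqref{eq:source} with the $L^q$ norm in place of the Besov norm. For
$p\le2$ the chain rule gives $|\dv Z|\le C|Y|^{\frac2p-1}|DY|$. If $p=2$, then
$q=2$ and we apply the Cauchy--Schwarz inequality. If $p<2$ and $n\ge3$, put
$m:=\frac{2n}{n-2}$, so that
\begin{equation}\label{eq:exponents}
\frac1q+\Big(\frac2p-1\Big)\frac1m+\frac12=1 .
\end{equation}
As in \cite{CGP,AGP}, the inequalities of H\"older and Sobolev give
\[
\left|\int_{\R^n}g_\eps\dv Z\,dx\right|
\le C\,\|g_\eps\|_q\,\|Y\|_m^{\frac2p-1}\,\|DY\|_2
\le C\,\|g\|_q\,\|DY\|_2^{2/p}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By Lemma \ref{lem:VW}, $|Du|^{p/2}\le(2\lambda)^{p/2}+C|\V(Du)|$. Apply the
Sobolev embedding to $\V(Du)$.
\end{proof}

\begin{rem}\label{rem:plane}
Let $n=2$ and $1<p<2$. For every $q>2$, \eqref{eq:exponents} defines a finite
$m$, and $\|Y\|_m\le C(m,r)\|DY\|_2$ because $Y$ is supported in $B$. Thus the
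conclusion of Theorem \ref{thm:2} holds for $f\in L^q_{loc}(\Omega)$, with a
constant depending also on $q$ and $r$.
\end{rem}

The value $q=2$ cannot be reached in that remark.

\begin{exa}\label{ex}
Let $n=2$, $1<p<2$ and $\lambda\ge0$. Put $\Lambda(x):=\log(1/|x|)$ and
$u(x):=x_1\Lambda(x)^{1/p}$. If $\Omega$ is a small enough disc centered at
the origin, then in $\Omega\setminus\{0\}$
\[
2\lambda\le\tfrac12\Lambda^{1/p}\le|Du|\le2\Lambda^{1/p},\qquad
|D^2u|\le C\,\Lambda^{\frac1p-1}|x|^{-1}.
\]
Since $|DA(\xi)|\le C|\xi|^{p-2}$ for $|\xi|\ge2\lambda$, it follows that
$|D[A(Du)]|\le C\Lambda^{-1/p}|x|^{-1}$. This is square integrable because
$p<2$. Hence $A(Du)\in W^{1,2}(\Omega,\R^2)$, and $u\in W^{1,p}(\Omega)$ solves
\eqref{eq:main} with $f:=-\dv A(Du)\in L^2(\Omega)$.

On the other hand, $U:=|\V(Du)|\ge c\,\Lambda^{1/2}$ by Lemma \ref{lem:VW}.
Suppose that $U\in W^{1,2}_{loc}(\Omega)$. By the Cauchy--Schwarz inequality,
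its means $\bar U(t)$ over the circles $|x|=t$ satisfy
\[
|\bar U(t)-\bar U(\delta)|\le\|DU\|_{L^2(B_\delta)}\,
\big(\log(\delta/t)\big)^{1/2}\qquad\text{for }0<t<\delta,\quad B_\delta\Subset\Omega .
\]
Dividing by $(\log(1/t))^{1/2}$ and letting $t\to0$, we get
$c\le\|DU\|_{L^2(B_\delta)}$ for all small $\delta$, which is impossible.
Therefore $\V(Du)\notin W^{1,2}_{loc}(\Omega,\R^2)$.
\end{exa}

\end{document}
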